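\documentclass[12pt]{amsart}
\usepackage[margin=2.55cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fun}{\mathbf{1}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\ser}{[\![\widetilde{Q}]\!]}
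\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cstar}{\mathbb{C}^\times}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[The Mirror Theorem for Toric Complete Intersection Stacks]{A Short Proof of the Mirror Theorem for Toric Complete Intersection Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the mirror theorem of Coates--Corti--Iritani--Tseng for convex complete intersections in semi-projective toric Deligne--Mumford stacks. The $I$-function satisfies a linear difference equation in the equivariant parameters, and we show that this equation forces it onto Givental's cone. The proof does not use quantum Riemann--Roch or quasimaps, and the mirror theorem for the ambient toric stack is obtained as a special case.
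\end{abstract}

\maketitle

\section{Introduction}

The genus-zero Gromov--Witten invariants of a smooth Deligne--Mumford stack $\Y$ are recorded by Givental's Lagrangian cone $\sL_\Y$. A mirror theorem makes them computable by exhibiting an explicit family of points on this cone. Extending Givental's work on toric manifolds \cite{Givental:toric}, Coates, Corti, Iritani and Tseng showed that the extended $I$-function is such a family whenever $\Y$ is cut out of a semi-projective toric stack $\X$ by a transverse section of a sum $\cE$ of convex line bundles \cite[Theorem~25]{applications}. In this paper we reprove their result, with the same hypotheses (Theorem~\ref{thm:main}).

The original proof rests on two substantial theorems. One is the mirror theorem for $\X$ \cite{ccit2}, proved by characterizing the cone through recursion relations between torus-fixed points. The other is Tseng's orbifold quantum Riemann--Roch theorem \cite{ts}. They are joined by an argument from \cite{ccit} about differential operators that preserve the cone. The other proofs that we know use quasimap wall-crossing: see Cheong--Ciocan-Fontanine--Kim \cite{ccfk}, Wang \cite{Wang} and Zhou \cite{Zhou}. The last two do not need convexity, but they require the construction of master spaces in addition to the moduli of quasimaps.

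The proof here uses none of these results, and needs only ordinary stable maps. Write $H$ for the equivariant Chen--Ruan cohomology of $\X$, and $L_\tau$ for the fundamental solution of its Euler-twisted theory at the parameter $\tau$. It is enough to find $\tau$ such that $L_\tau^{-1}I$ has coefficients in $H[z]$. There are three steps.
\begin{enumerate}
\item By inspection, $I$ is annihilated by an explicit difference operator $\cD$ (Lemma~\ref{lem:equation}).
\item For every $\tau$, the operator $L_\tau^{-1}\cD L_\tau$ preserves series with coefficients in $H[z]$. This comes from one localization on an $\X$-bundle over $\PP^1$, in which only a single curve has to be analysed (Proposition~\ref{prop:shift}).
\item In each non-zero degree, the leading term of $\cD$ is $z$ times an operator that is invertible on $H[z]$ (Lemma~\ref{lem:leading}). So the first non-polynomial coefficient of $L_\tau^{-1}I$ has only a simple pole at $z=0$, and a change of $\tau$ removes it.
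\end{enumerate}

The closest earlier work is Iritani's proof of the mirror theorem for toric \emph{manifolds} \cite{Iritani:shift,Iritani:big}. It uses the shift operators of \cite{OP,BMO,MO}, which lift Seidel's construction \cite{Seidel}. The idea that the $I$-function is determined by its behaviour under shift operators is Iritani's, and steps (1) and (2) follow his arguments. Seidel's construction for toric orbifolds appears in \cite{TW,You}, and shift operators for orbifold quotients in \cite{Gonzalez}. We add two things. First, $\cE$ extends to a convex bundle on the relevant bundles over $\PP^1$, so that complete intersections are no harder to treat than $\X$ itself. Second, Iritani constructs an integral manifold of commuting non-linear vector fields with prescribed asymptotics and then identifies it with $I$. Step (3) replaces this by an induction with one linear operator, which treats twisted sectors and extended variables uniformly.

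We take from the literature basic toric geometry, the foundations of orbifold Gromov--Witten theory (including virtual localization and functoriality of the virtual class), and the formal consequences of the genus-zero axioms listed in \S\ref{sec:twisted}.

We end the introduction by saying what it means to lie on the cone. Suppose that the coarse space of $\Y$ is projective over an affine variety. Let $\Y_{k,d}$ be the stack \cite{AGV} of genus-zero twisted stable maps of degree $d$ with markings $0,\dots,k$, and let $\psi_a$ be the cotangent classes of the coarse curve. We identify the cohomology of the inertia stack $I\Y$ with that of its rigidification. The evaluation map $\ev_0$ is proper, so there is a virtual push-forward $\ev_{0\star}$ with
\[
\int_{I\Y}\ev_{0\star}(\xi)\cup\inv^*\beta=\int_{[\Y_{k,d}]^\vir}\xi\cup\ev_0^*\beta
\]
for all compactly supported $\beta$. Let $\bt(z)$ be a power series in the Novikov variable $Q$ and other parameters, with coefficients in $H^\bullet(I\Y)[z]$ and no constant term. Omitting unstable terms, set
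\begin{equation}
\label{eq:cone}
\cJ_\Y(\bt)=z+\bt(z)+\sum_{k,d}\frac{Q^d}{k!}\,
\ev_{0\star}\left(\frac{\prod_{a=1}^k\ev_a^*\bt(-\psi_a)}{z-\psi_0}\right).
\end{equation}
Then $F(-z)\in\sL_\Y$ means that $F(z)=\cJ_\Y(\bt)$ for some such $\bt$; see \cite[\S2.3]{ccit2}. For $\Y\subset\X$, degrees are as usual pushed forward to $\X$.

\section{Toric Deligne--Mumford Stacks}

The facts about toric stacks recalled here can be found in \cite[\S3]{ccit2} and \cite{BCS,Jiang}. For the coarse spaces see \cite[Chapters~6 and~7]{CLS}.

\subsection{Extended Stacky Fans}
\label{sec:fans}

Let $\X$ be the toric stack of a stacky fan $(N,\Sigma,\rho)$, with ray vectors $\rho_1,\dots,\rho_n\in N$. The group $N$ may have torsion; a bar denotes the image in $N\otimes\RR$. We assume that the coarse space $X$ is semi-projective, that is, $X$ is quasi-projective and $|\Sigma|$ is convex of full dimension. Let $S$ be a finite list $\rho_{n+1},\dots,\rho_M$ of elements of $N_\Sigma=\{b\in N:\bar b\in|\Sigma|\}$. Let $\LL^S$ be the kernel of the map $\ZZ^M\to N$, $e_l\mapsto\rho_l$.

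Adjoining an element to $S$ adds a variable to the $I$-function, and setting this variable to zero gives back the old $I$-function (see \eqref{eq:IY}). Since $N_\Sigma$ generates $N$, we may therefore assume that $\ZZ^M\to N$ is surjective. Throughout, $\sigma$ denotes a maximal cone of $\Sigma$, regarded as a subset of $\{1,\dots,n\}$, and complements are taken in $\{1,\dots,M\}$. Then
\[
\X=[U/K],\qquad K=\LL^S\otimes\Cstar,\qquad
U=\bigcup_\sigma\{Z\in\CC^M: Z_l\ne0\text{ for all }l\notin\sigma\}.
\]
A character $\chi$ of $K$ defines a line bundle $\cO(\chi)$, and all line bundles on $\X$ arise in this way. We write $D_l=c_1(\cO(e_l^*))$. For $l>n$ the bundle $\cO(e_l^*)$ is trivial.

\subsection{Extended Degrees}

We identify $H_2(X;\RR)$ with $\LL^S_\RR\cap\RR^n$, so that $D_l\cdot d=d_l$. For $k>n$ write $\bar\rho_k=\sum_{l\le n}s_{kl}\bar\rho_l$, where $s_{kl}\ge0$ and only rays of the minimal cone containing $\bar\rho_k$ occur. For $\lambda\in\LL^S_\RR$ define $d(\lambda)\in H_2(X;\RR)$ by $d(\lambda)_l=\lambda_l+\sum_{k>n}s_{kl}\lambda_k$ for $l\le n$. Set
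\begin{gather*}
\NE^S=\{\lambda: d(\lambda)\in\NE(X)\text{ and }\lambda_k\ge0\text{ for }k>n\},\qquad
\tQ^\lambda=Q^{d(\lambda)}\prod_{k>n}x_{k-n}^{\lambda_k},\\
\Lambda_\sigma=\{\lambda\in\LL^S_\QQ:\lambda_l\in\ZZ\text{ for }l\notin\sigma\},\qquad
\Lambda=\bigcup_\sigma\Lambda_\sigma .
\end{gather*}
For each $\sigma$, the $\lambda_l$ with $l\notin\sigma$ are coordinates on $\LL^S_\QQ$. Every nef class is a non-negative combination of the $D_l$ with $l\notin\sigma$, and hence
\begin{equation}
\label{eq:effective}
\lambda_l\ge0\text{ for all }l\notin\sigma\quad\Longrightarrow\quad\lambda\in\NE^S.
\end{equation}
Let $\sM$ be the intersection of $\NE^S$ with the lattice generated by $\Lambda$ and $H_2(X;\ZZ)$. For a vector space $V$, let $V\ser$ be the space of series $\sum_{\lambda\in\sM}\tQ^\lambda f_\lambda$ with $f_\lambda\in V$.

Fix $c\in\RR_{>0}^M$, with entries linearly independent over $\QQ$, such that $c\cdot\lambda>0$ for all non-zero $\lambda\in\NE^S$. To find one, take an ample class $\sum_{l\le n}c_lD_l$ with $c_l\ge0$, take $c_k$ large for $k>n$, and perturb. We order $\sM$ by the value of $c\cdot\lambda$. This is a total order in which each element has finitely many predecessors.

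\subsection{Chen--Ruan Cohomology}
\label{sec:CR}

The fixed point of $\X$ associated to $\sigma$ has isotropy group $G_\sigma\cong\Lambda_\sigma/\LL^S$, where $\lambda$ corresponds to $\exp(-2\pi\sqrt{-1}\lambda)\in K$. We call the component of $I\X$ determined by this element of $K$ the \emph{sector $\lambda$}, and write $\fun_\lambda$ for its unit class. It is the component indexed by the box element $\sum_l\lceil\lambda_l\rceil\rho_l$. The age of $\cO(\chi)$ on it is the fractional part $\langle-\chi\cdot\lambda\rangle$.

Let $\cE=\cE_1\oplus\dots\oplus\cE_r$ be a sum of convex line bundles. Convexity amounts to saying that each $\cE_j$ is pulled back from a nef line bundle on $X$ \cite{qlhp}. Put $E_j=c_1(\cE_j)$ and write $\cE_j=\cO(\varepsilon_j)$. Isotropy groups act trivially on $\cE_j$, so $\varepsilon_j$ is integral on $\Lambda$. In particular it is integral on the vectors $e_k-\sum_ls_{kl}e_l$, $k>n$. After subtracting integer multiples of the $e_k^*$, $k>n$, we may thus assume that
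\[
\varepsilon_j\cdot\lambda=E_j\cdot d(\lambda).
\]

Let $\TT=(\Cstar)^M\times(\Cstar)^r$, with equivariant parameters $\mu_1,\dots,\mu_M,\kappa_1,\dots,\kappa_r$. It acts on $\X$ through the standard action of the first factor on $U$. Let $p_\chi$ be the equivariant first Chern class of $\cO(\chi)=[U\times\CC/K]$, where $\TT$ acts trivially on $\CC$, and set
\[
u_l=p_{e_l^*}+\mu_l,\qquad v_j=p_{\varepsilon_j}+\kappa_j.
\]
Thus $u_l$ is the class of the divisor $Z_l=0$. We linearize $\cE_j$ so that its class is $v_j$.

Let $H=H^\bullet_\TT(I\X;\CC)$. We use two consequences of its Stanley--Reisner presentation. First, the polynomial ring $A=H^\bullet_{\TT\times K}(\mathrm{pt})=\CC[u,p,\kappa]$ surjects onto the cohomology of each sector. Second, $H$ is free over $\CC[\mu,\kappa]$, so restriction to fixed points gives an embedding
\[
H[z]\subset\cK:=H\otimes_{\CC[\mu,\kappa]}\CC(\mu,\kappa,z)=\bigoplus_\sigma\bigoplus_{\gamma\in G_\sigma}\CC(\mu,\kappa,z).
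\]
We write $f_{\sigma,\gamma}$ for the components of $f\in\cK$. In a formula for such a component, $u_l$, $v_j$ and $p_\chi$ stand for their restrictions to $\sigma$. In particular $u_l=0$ for $l\notin\sigma$.

\subsection{The Twisted Theory}
\label{sec:twisted}

For a genus-zero stable map $f\colon C\to\X$, the bundle $f^*\cE_j$ descends to the coarse curve and has non-negative degree on each component. It is therefore globally generated with $H^1=0$. So on $\X_{k,d}$ there is an exact sequence of vector bundles
\begin{equation}
\label{eq:kernel}
0\to\cE'_{k,d}\to\cE_{k,d}\to\ev_0^*\cE\to0,
\end{equation}
where $\cE_{k,d}$ has fibre $H^0(C,f^*\cE)$. Twisted correlators $\langle\cdots\rangle_d$ are the integrals, defined by localization, against $\be(\cE_{k,d})\cap[\X_{k,d}]^\vir$. Here $\be$ is the equivariant Euler class. The twisted pairing is
\begin{equation}
\label{eq:pairing}
(\alpha,\beta)=\int_{I\X}\alpha\cup\inv^*\beta\cup\be(\cE)
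=\sum_{\sigma,\gamma}\frac{\alpha_{\sigma,\gamma}\,\beta_{\sigma,-\gamma}}{|G_\sigma|\,\be_{\sigma,\gamma}},
\qquad
\be_{\sigma,\gamma}=\frac{\prod_{l\in\sigma,\ \gamma_l\in\ZZ}u_l}{\prod_jv_j}.
\end{equation}
Define $\cJ^\tw(\bt)$ by the equivariant version of \eqref{eq:cone} for $\X$, with an extra factor $\be(\cE'_{k,d})$ inside the push-forward. For $\tau\in H\ser$ without constant term, define the fundamental solution $L_\tau=L_\tau(z)$ by
\[
(L_\tau\alpha,\beta)=(\alpha,\beta)+\sum_{(k,d)\ne(0,0)}\frac{Q^d}{k!}
\Bigl\langle\frac{\beta}{z-\psi},\alpha,\underbrace{\tau,\dots,\tau}_{k}\Bigr\rangle_d .
\]
By localization it is an operator on $\cK\ser$, and its constant term is the identity. By \eqref{eq:kernel}, both $L_\tau$ and the twisted quantum product $\star_\tau$ are given by proper push-forwards of the form $\ev_{0\star}(\be(\cE')\cdots)$. Hence $\star_\tau$ preserves $H\ser$, and so do the coefficients of the expansion of $L_\tau$ at $z=\infty$.

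The twisted correlators satisfy the string, dilaton and divisor equations and the topological recursion relations. These have the following standard consequences; see \cite{Givental:symplectic}, \cite[Appendix~B]{ccit} and \cite[\S2]{Iritani:periods}.
\begin{enumerate}
\item[(L1)] $(L_\tau(z)\alpha,L_\tau(-z)\beta)=(\alpha,\beta)$.
\item[(L2)] The derivative in $\tau$ in the direction $\eta$ satisfies $z\partial_\eta L_\tau=L_\tau\circ(\eta\,\star_\tau)$.
\item[(L3)] For $h\in H^2_\TT(\X)$ we have $L_{\tau+h}=e^{h/z}L_\tau|_{Q^d\mapsto Q^de^{h\cdot d}}$, where the substitution is not applied to $\tau$.
\item[(L4)] (The ruling of the cone.) If $w\in H[z]\ser$ has constant term $1$, then $zL_\tau w$, expanded at $z=\infty$, equals $\cJ^\tw(\bt)$, where $z+\bt$ is its polynomial part. Here $\tau$ and $w$ may depend on further formal parameters.
\end{enumerate}
Define $\theta_i$ by $\theta_i\tQ^\lambda=\lambda_i\tQ^\lambda$, so that $\theta_iQ^d=(u_i\cdot d)Q^d$. Then (L2), (L3) and the chain rule give
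\begin{equation}
\label{eq:divisor}
L_\tau^{-1}\circ(z\theta_i+u_i)\circ L_\tau=z\theta_i+(u_i+\theta_i\tau)\star_\tau .
\end{equation}

\section{Shift Operators}

\subsection{The Difference Equation}

\begin{notation}
For rational numbers $g$ and $a\le b$, set
\[
\Pi_g(u;a,b)=\prod_{m\in g+\ZZ,\ a<m\le b}(u+mz),\qquad \Pi_g(u;b,a)=\Pi_g(u;a,b)^{-1}.
\]
Then $\Pi_g(u;a,b)\,\Pi_g(u;b,b')=\Pi_g(u;a,b')$ and $\Pi_g(u+sz;a,b)=\Pi_{g+s}(u;a+s,b+s)$ for all rational $a,b,b',s$.
\end{notation}

\begin{defn}
The \emph{twisted $I$-function} is the element
\[
I=\sum_{\lambda\in\Lambda\cap\NE^S}\tQ^\lambda I_\lambda\fun_\lambda,\qquad
I_\lambda=\prod_{l=1}^M\Pi_{\lambda_l}(u_l;\lambda_l,0)\prod_{j=1}^r\Pi_0(v_j;0,\varepsilon_j\cdot\lambda)
\]
of $\cK\ser$. Its constant term is $1$.
\end{defn}

For $1\le i\le M$, let $T_i$ be the substitution $\mu_i\mapsto\mu_i-z$ on $\CC(\mu,\kappa,z)$. Given $i$ and $\sigma$, let $\delta\in\Lambda_\sigma$ be the unique element that agrees with $e_i$ in all coordinates $l\notin\sigma$, and put $\nu=\delta-e_i$. By \eqref{eq:effective} we have $\delta\in\sM$, and $\delta=0$ exactly when $i\in\sigma$. At $\sigma$ the classes $p_\chi$ are determined by $p_{e_l^*}=-\mu_l$ for $l\notin\sigma$. Therefore
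\begin{equation}
\label{eq:T}
T_ip_\chi=p_\chi+(\chi\cdot\delta)z,\qquad T_iu_l=u_l+\nu_lz,\qquad T_iv_j=v_j+(\varepsilon_j\cdot\delta)z.
\end{equation}

\begin{defn}
The \emph{shift operator} $\cS_i$ is the $\CC[z]\ser$-linear operator on $\cK\ser$ given by
\[
(\cS_if)_{\sigma,\gamma}=\tQ^\delta\,\Delta_{\sigma,\gamma}\,T_i(f_{\sigma,\gamma-\delta}),\qquad
\Delta_{\sigma,\gamma}=\prod_{l\in\sigma}\Pi_{\gamma_l}(u_l;\nu_l,0)\prod_{j=1}^r\Pi_0(v_j;0,\varepsilon_j\cdot\delta).
\]
\end{defn}

\begin{lem}
\label{lem:equation}
We have $\cS_iI=(z\theta_i+u_i)I$ for $1\le i\le M$.
\end{lem}

\begin{proof}
At $\sigma$, the expression $I_\lambda$ vanishes if $\lambda\in\Lambda_\sigma$ has $\lambda_l<0$ for some $l\notin\sigma$. By \eqref{eq:effective}, the component $I_{\sigma,\gamma}$ is therefore the sum of $\tQ^\lambda I_\lambda$ over the whole coset $\gamma+\LL^S$. For $\lambda$ in this coset, \eqref{eq:T} gives
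\[
T_iI_{\lambda-\delta}=\prod_{l=1}^M\Pi_{\lambda_l}\bigl(u_l;(\lambda-e_i)_l,\nu_l\bigr)\prod_{j=1}^r\Pi_0(v_j;\varepsilon_j\cdot\delta,\varepsilon_j\cdot\lambda).
\]
Since $\nu_l=0$ for $l\notin\sigma$, it follows that $\Delta_{\sigma,\gamma}\,T_iI_{\lambda-\delta}=(u_i+\lambda_iz)I_\lambda$.
\end{proof}

\subsection{Counting Sections}

The next result is a twisted orbifold version of \cite[Theorem~3.14]{Iritani:shift}.

\begin{prop}
\label{prop:shift}
For every $i$ and every $\tau\in H\ser$ without constant term, the operator $L_\tau^{-1}\cS_iL_\tau$ preserves $H[z]\ser$.
\end{prop}

\begin{proof}
Let $\alpha\in H$. We will express $L_\tau^{-1}\cS_iL_\tau\alpha$ as a proper push-forward.

\smallskip
\emph{The bundle.} Consider the $\X$-bundle over $\PP^1$
\[
\hX=\bigl[U\times(\CC^2\setminus0)\big/K\times\Cstar\bigr],
\]
where $\Cstar$ acts with weight $-1$ on $Z_i$, weight $0$ on the other $Z_l$, and weight $1$ on the coordinates $y_0,y_1$ of $\CC^2$. Let a further copy of $\Cstar$, with equivariant parameter $z$, act on $y_1$ with weight $-1$. We work equivariantly for $\TT\times\Cstar$. The tangent weights of $\PP^1$ at $0=[1:0]$ and $\infty=[0:1]$ are $-z$ and $z$. The new factor acts trivially on the fibre $\X_0$, and through the cocharacter $-e_i$ of $\TT$ on the fibre $\X_\infty$. So weights and integrals on $\X_\infty$ are obtained from those on $\X$ by applying $T_i$.

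The characters $(\chi,0)$ extend the equivariant bundles $\cO(\chi)$ and $\cE_j$ to bundles $\widehat\cO(\chi)$ and $\hE_j$ on $\hX$. On each sector, a class $\beta\in H$ is a polynomial in $p,\mu,\kappa$. The same polynomial defines a class $\hat\beta$ on $I\hX$, with fixed-point values $\beta_{\sigma,\gamma}$ over $0$ and $T_i\beta_{\sigma,\gamma}$ over $\infty$. We say that a curve in $\hX$ has \emph{degree} $\lambda\in\LL^S_\QQ$ if each $\widehat\cO(\chi)$ has degree $\chi\cdot\lambda$ on it. For curves in a fibre this is the usual degree.

The fixed point $\sigma$ sweeps out a $G_\sigma$-gerbe $\hat\sigma\to\PP^1$. The coordinate $Z_l$ is a section of $\cN_l=\widehat\cO(e_l^*)\otimes\cO_{\PP^1}(-(e_i)_l)$, and for $l\notin\sigma$ it does not vanish on $\hat\sigma$. Hence sections of $\hat\sigma$ have degree $\delta$, and $\cN_l$ has degree $\nu_l$ on them. The normal bundle of $\hat\sigma$ is $\bigoplus_{l\in\sigma}\cN_l$.

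The coarse space of $\hX$ is a toric variety. It is quasi-projective, since an equivariant ample bundle on $X$ induces a relatively ample bundle over $\PP^1$. Its maximal cones are $\sigma+\RR_{\ge0}(0,1)$ and $\sigma+\RR_{\ge0}(\bar\rho_i,-1)$. As $\bar\rho_i\in|\Sigma|$, their union is the convex set
\[
\{(b,s): b\in|\Sigma|\text{ and }b+s\bar\rho_i\in|\Sigma|\}.
\]
Thus $\hX$ is semi-projective, and its evaluation maps are proper. Its compact toric curves are the $\hat\sigma$ and curves in fibres, and $\varepsilon_j\cdot\delta\ge0$, so $\hE_j$ is nef. Isotropy groups act trivially on $\hE_j$. Therefore $\hE$ is convex, and \eqref{eq:kernel} holds for $\hX$.

Using stable maps to $\hX$ of degree $\lambda$ that have degree one over $\PP^1$, define
\[
\alpha'=\sum_{k\ge0}\sum_{\lambda\in\sM}\frac{\tQ^\lambda}{k!}\,
\ev_{0\star}\Bigl(\be(\hE'_{k+1,\lambda})\,\ev_1^*\bigl([\X_\infty]\hat\alpha\bigr)\prod_{a=2}^{k+1}\ev_a^*\hat\tau\Bigr)\Big|_{I\X_0}.
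\]
No localization is involved here, so $\alpha'\in H[z]\ser$. For $\beta\in H$ we have, in terms of $\hE$-twisted correlators of $\hX$,
\begin{equation}
\label{eq:sections}
(\alpha',\beta)=\sum_{k,\lambda}\frac{\tQ^\lambda}{k!}\bigl\langle[\X_0]\hat\beta,[\X_\infty]\hat\alpha,\hat\tau,\dots,\hat\tau\bigr\rangle_\lambda .
\end{equation}
We evaluate this by virtual localization \cite{GP,Liu}. A fixed map that contributes consists of a section $C$ of some $\hat\sigma$, a fixed map to $\X_0$ carrying the marking $0$, and a fixed map to $\X_\infty$ carrying the marking $1$. Either of these two tails may be absent, and then its marking lies on $C$. The total degree always lies in $\sM$. By the normalization sequence, the contribution is a product of the following factors.

\smallskip
\emph{The base.} The space $H^0(\PP^1,T\PP^1)$ has weights $-z,0,z$. The weight $0$ cancels against the automorphisms of $C$. The other two cancel against the restrictions $-z$ and $z$ of $[\X_0]$ and $[\X_\infty]$.

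\smallskip
\emph{The section.} Sections of the gerbe $\hat\sigma$ over $\Cstar$ form a torsor under $H^1(\Cstar,G_\sigma)\cong G_\sigma$. Each extends uniquely to a representable map from a $\PP^1$ with orbifold structure at most at $0$ and $\infty$, and the torsor action translates the monodromy at $0$. So for each $\gamma\in G_\sigma$ there is exactly one section $C$ with sector $-\gamma$ at $0$, and its automorphism group is $G_\sigma$. The ages of $\widehat\cO(\chi)$ at $0$ and $\infty$ add up to $\chi\cdot\delta$ modulo $\ZZ$, so the sector at $\infty$ is $\gamma-\delta$.

For $l\in\sigma$, the bundle $\cN_l$ has degree $\nu_l$ on $C$, and has age $\langle\gamma_l\rangle$ and weight $u_l$ at $0$. The weights of its cohomology are those of the monomials $(y_1/y_0)^m$, namely $u_l+mz$ with $m\in\gamma_l+\ZZ$, where $0\le m\le\nu_l$ for $H^0$ and $\nu_l<m<0$ for $H^1$. None of them is zero. Likewise $H^0(C,\hE_j)$ has weights $v_j+mz$ for the integers $0\le m\le\varepsilon_j\cdot\delta$. Separating the factors with $m=0$, we see that $C$ contributes
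\[
\frac{\tQ^\delta\,\Delta_{\sigma,\gamma}}{|G_\sigma|\,\be_{\sigma,\gamma}}.
\]

\emph{The tails.} Suppose that there is a tail over $0$, attached at a node of order $o$. Gluing takes place over the rigidified inertia stack \cite[\S5]{AGV}, which gives a factor $|G_\sigma|/o$. Smoothing the node gives $o/(-z-\psi)$. The node terms in the normalization sequences for the vertical tangent bundle and for $\hE$ give $\be_{\sigma,\gamma}$. The remaining factors are those of the localization formula for twisted correlators of $\X$. Thus the node acts as an insertion $\phi/(-z-\psi)$, where $\phi\in\cK$ has the single non-zero component $\phi_{\sigma,\gamma}=|G_\sigma|\,\be_{\sigma,\gamma}$. By \eqref{eq:pairing}, $(f,\phi)=f_{\sigma,-\gamma}$ for all $f$. An absent tail contributes $\beta_{\sigma,-\gamma}$. The sum over all possibilities at $0$ is therefore
\[
(L_\tau(-z)\beta,\phi)=(L_\tau(-z)\beta)_{\sigma,-\gamma}.
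\]
In the same way the sum at $\infty$ is $T_i\bigl((L_\tau(z)\alpha)_{\sigma,\gamma-\delta}\bigr)$.

\smallskip
Multiplying these factors, summing over $\sigma$ and $\gamma$, and using (L1), we find that \eqref{eq:sections} reads
\[
(\alpha',\beta)=\bigl(\cS_iL_\tau(z)\alpha,L_\tau(-z)\beta\bigr)=\bigl(L_\tau^{-1}\cS_iL_\tau\alpha,\beta\bigr).
\]
Hence $L_\tau^{-1}\cS_iL_\tau\alpha=\alpha'\in H[z]\ser$. The result follows by linearity over $\CC[z]\ser$.
\end{proof}

\section{The Twisted $I$-Function Lies on the Cone}

The rest of the argument for the twisted theory is algebra. Set
\[
\cD=\sum_{i=1}^Mc_i\,(z\theta_i+u_i-\cS_i).
\]
We first compute its leading term. Fix a component $(\sigma,\gamma)$ and put $a_i=\langle-\gamma_i\rangle$. If $i\in\sigma$, then $\delta=0$ and $\cS_i$ acts on this component as $(u_i-a_iz)T_i$. If $i\notin\sigma$, then $\cS_i$ raises the order in $\tQ$, and $u_i=a_i=0$. So for $f\in\cK$ we have
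\begin{equation}
\label{eq:leading}
\cD(\tQ^\lambda f)=\tQ^\lambda\,zP_\lambda f+\text{higher order terms},
\end{equation}
where $P_\lambda$ acts on the component $(\sigma,\gamma)$ by
\begin{equation}
\label{eq:P}
P_\lambda=c\cdot\lambda+\sum_{i=1}^Mc_i\Bigl(u_i\,\frac{1-T_i}{z}+a_iT_i\Bigr).
\end{equation}

\begin{lem}
\label{lem:leading}
Let $\lambda\in\sM$ be non-zero. If $f\in\cK$ and $P_\lambda f\in H[z]$, then $f\in H[z]$.
\end{lem}

\begin{proof}
It suffices to show that $P_\lambda$ maps $H[z]$ onto itself and is injective on $\cK$.

Fix a sector $\gamma$. Formula \eqref{eq:P} defines an operator on $A[z]=\CC[u,p,\kappa,z]$ if we let $T_i$ send $u_i$ to $u_i-z$ and fix the other variables. This operator is compatible with restriction to each fixed point $\sigma$ of the sector: for the terms with $i\in\sigma$ this follows from \eqref{eq:T}, and the other terms restrict to zero. It is linear over $\CC[p,\kappa,z]$, and it sends a monomial $u^m$, $m\in\ZZ_{\ge0}^M$, to
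\[
\bigl(c\cdot(\lambda+a+m)\bigr)\,u^m+\text{terms of lower degree in }u.
\]
The coefficient is positive, so the operator is bijective on $A[z]$. Since $A$ surjects onto the cohomology of each sector, $P_\lambda$ maps $H[z]$ onto itself.

Now suppose that $P_\lambda$ kills a non-zero rational function in the component $(\sigma,\gamma)$. Use the coordinates $u_i$ for $i\in\sigma$, $\mu_l$ for $l\notin\sigma$, $\kappa$ and $z$. The leading coefficient $g\ne0$ of the Laurent expansion of this function at $z=0$ satisfies
\[
\sum_{i\in\sigma}c_iu_i\frac{\partial g}{\partial u_i}=-\bigl(c\cdot(\lambda+a)\bigr)\,g.
\]
So $g$ is homogeneous of weight $-c\cdot(\lambda+a)$ when $u_i$ is given weight $c_i$. This weight is the top weight in the numerator of $g$ minus the top weight in the denominator, and so lies in $\sum_{i\in\sigma}\ZZ c_i$. As the $c_l$ are independent over $\QQ$, we get $\lambda_l=0$ for all $l\notin\sigma$. Hence $\lambda=0$, a contradiction.
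\end{proof}

\begin{thm}
\label{thm:twisted}
There exist $\tau\in H\ser$ with constant term $0$ and $w\in H[z]\ser$ with constant term $1$ such that $I=L_\tau w$.
\end{thm}

\begin{proof}
We construct $\tau$ by induction along $\sM$, starting from $\tau=0$. Write $w=L_\tau^{-1}I=\sum_\lambda\tQ^\lambda w_\lambda$ with $w_\lambda\in\cK$, so that $w_0=1$. Let $\lambda\neq0$, and suppose that $w_{\lambda'}\in H[z]$ for all $\lambda'<\lambda$.

The operator $L_\tau^{-1}\cD L_\tau$ annihilates $w$, by Lemma~\ref{lem:equation}. It preserves $H[z]\ser$, by \eqref{eq:divisor} and Proposition~\ref{prop:shift}. It also has the same leading term \eqref{eq:leading} as $\cD$. Taking the coefficient of $\tQ^\lambda$ in $L_\tau^{-1}\cD L_\tau w=0$, we get $P_\lambda(zw_\lambda)\in H[z]$. Lemma~\ref{lem:leading} now shows that
\[
w_\lambda\in\eta/z+H[z]\qquad\text{for some }\eta\in H.
\]
Replace $\tau$ by $\tau+\tQ^\lambda\eta$. By (L2), this changes $w$ by $-\tQ^\lambda\eta/z$ plus terms of higher order. So the earlier coefficients are unchanged, and now $w_\lambda\in H[z]$. The corrections to $\tau$ converge in $H\ser$, which completes the proof.
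\end{proof}

\begin{rmk}
For $r=0$, Theorem~\ref{thm:twisted} together with (L3) and (L4) is the equivariant mirror theorem for toric stacks of \cite{ccit2,ccfk}. The proof in \cite{applications} passes through a statement about twists by arbitrary invertible characteristic classes \cite[Theorem~22]{applications}. We neither use nor reprove that statement.
\end{rmk}

\section{The Mirror Theorem for Complete Intersections}

Let $\iota\colon\Y\to\X$ be the inclusion of the zero locus of a transverse section of $\cE$. Write $t=\sum_{l=1}^nt_lD_l$, with formal variables $t_l$. The $S$-extended $I$-function of $\Y$ is
\begin{multline}
\label{eq:IY}
I^S_\Y(t,x,z)=\iota^*\Biggl(ze^{t/z}\sum_{\lambda\in\Lambda\cap\NE^S}\tQ^\lambda e^{t\cdot d(\lambda)}
\prod_{l=1}^M\frac{\prod_{\langle m\rangle=\langle\lambda_l\rangle,\ m\le0}(D_l+mz)}{\prod_{\langle m\rangle=\langle\lambda_l\rangle,\ m\le\lambda_l}(D_l+mz)}\\
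\times\prod_{j=1}^r\prod_{m=1}^{E_j\cdot d(\lambda)}(E_j+mz)\;\fun_\lambda\Biggr).
\end{multline}

\begin{thm}[{Coates--Corti--Iritani--Tseng \cite[Theorem~25]{applications}}]
\label{thm:main}
Suppose that the toric Deligne--Mumford stack $\X$ has semi-projective coarse space, and that $\Y\subset\X$ is cut out by a transverse section of a direct sum $\cE$ of convex line bundles. Then $I^S_\Y(t,x,-z)\in\sL_\Y$ for every finite set $S$ with a map to $N_\Sigma$.
\end{thm}

\begin{proof}
Enlarge $S$ as in \S\ref{sec:fans}, and take $\tau$ and $w$ from Theorem~\ref{thm:twisted}. Put $h=\sum_{l\le n}t_lu_l$, and let $\varphi$ be the substitution $Q^d\mapsto Q^de^{h\cdot d}$. By (L3) and (L4),
\begin{equation}
\label{eq:final}
ze^{h/z}\varphi(I)=zL_{h+\varphi(\tau)}\,\varphi(w)=\cJ^\tw(\bt)
\end{equation}
for some $\bt$ with coefficients in $H[z]$. When expanded at $z=\infty$, both sides have coefficients in $H$. So we may set $\mu=\kappa=0$ and apply $\iota^*$. The left-hand side becomes $I^S_\Y(t,x,z)$.

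For the right-hand side we use the usual comparison of virtual classes, as in \cite{Pandharipande,Iritani:periods,Coates}. The section of $\cE$ induces a section of $\cE_{k,d}$. Its zero locus is $\Y_{k,d}$, and its localized Euler class takes $[\X_{k,d}]^\vir$ to $[\Y_{k,d}]^\vir$; see \cite{kkp} and \cite[\S5]{qlhp}. Since isotropy groups act trivially on $\cE$, the substack $I\Y\subset I\X$ is again a transverse zero locus of $\cE$. Now factor the localized Euler class using \eqref{eq:kernel}. The quotient $\ev_0^*\cE$ cuts out the locus where the marking $0$ maps to $\Y$, and on that locus the section takes values in $\cE'_{k,d}$. Hence $[\Y_{k,d}]^\vir$ pushes forward to $\be(\cE'_{k,d})\cap\iota^![\X_{k,d}]^\vir$ on that locus. Refined pull-back commutes with proper push-forward, so
\[
\iota^*\ev_{0\star}\bigl(\be(\cE'_{k,d})\,\xi\bigr)=\ev_{0\star}\bigl(\xi|_{\Y_{k,d}}\bigr)
\]
for every non-equivariant class $\xi$ on $\X_{k,d}$. The right-hand side of \eqref{eq:final} therefore becomes $\cJ_\Y(\iota^*\bt|_{\mu=\kappa=0})$, as required.
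\end{proof}

\begin{rmk}
The only properties of the characters $\varepsilon_j$ that we used are that they are integral on $\Lambda$ and non-negative on $\NE^S$. So the proof also covers the other choices of $\varepsilon_j$ allowed in \cite[Remark~26]{applications}, with $\varepsilon_j\cdot\lambda$ in place of $E_j\cdot d(\lambda)$ in \eqref{eq:IY}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AGV}
D.~Abramovich, T.~Graber, and A.~Vistoli.
Gromov--Witten theory of Deligne--Mumford stacks.
\emph{Amer. J. Math.} 130 (2008), 1337--1398.

\bibitem{BCS}
L.~Borisov, L.~Chen, and G.~Smith.
The orbifold Chow ring of toric Deligne--Mumford stacks.
\emph{J. Amer. Math. Soc.} 18 (2005), 193--215.

\bibitem{BMO}
A.~Braverman, D.~Maulik, and A.~Okounkov.
Quantum cohomology of the Springer resolution.
\emph{Adv. Math.} 227 (2011), 421--458.

\bibitem{ccfk}
D.~Cheong, I.~Ciocan-Fontanine, and B.~Kim.
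Orbifold quasimap theory.
\emph{Math. Ann.} 363 (2015), 777--816.

\bibitem{Coates}
T.~Coates.
The quantum Lefschetz principle for vector bundles as a map between Givental cones.
arXiv:1405.2893.

\bibitem{ccit}
T.~Coates, A.~Corti, H.~Iritani, and H.-H.~Tseng.
Computing genus-zero twisted Gromov--Witten invariants.
\emph{Duke Math. J.} 147 (2009), 377--438.

\bibitem{ccit2}
T.~Coates, A.~Corti, H.~Iritani, and H.-H.~Tseng.
A mirror theorem for toric stacks.
\emph{Compos. Math.} 151 (2015), 1878--1912.

\bibitem{applications}
T.~Coates, A.~Corti, H.~Iritani, and H.-H.~Tseng.
Some applications of the mirror theorem for toric stacks.
arXiv:1401.2611.

\bibitem{qlhp}
T.~Coates, A.~Gholampour, H.~Iritani, Y.~Jiang, P.~Johnson, and C.~Manolache.
The quantum Lefschetz hyperplane principle can fail for positive orbifold hypersurfaces.
\emph{Math. Res. Lett.} 19 (2012), 997--1005.

\bibitem{CLS}
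D.~Cox, J.~Little, and H.~Schenck.
\emph{Toric Varieties}.
Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{Givental:toric}
A.~Givental.
A mirror theorem for toric complete intersections.
In \emph{Topological Field Theory, Primitive Forms and Related Topics}, Progr. Math. 160, Birkh\"auser, 1998, 141--175.

\bibitem{Givental:symplectic}
A.~Givental.
Symplectic geometry of Frobenius structures.
In \emph{Frobenius Manifolds}, Aspects Math. E36, Vieweg, 2004, 91--112.

\bibitem{Gonzalez}
E.~Gonz\'alez.
Quantum Kirwan and shift operators.
arXiv:2612.20245.

\bibitem{GP}
T.~Graber and R.~Pandharipande.
Localization of virtual classes.
\emph{Invent. Math.} 135 (1999), 487--518.

\bibitem{Iritani:periods}
H.~Iritani.
Quantum cohomology and periods.
\emph{Ann. Inst. Fourier} 61 (2011), 2909--2958.

\bibitem{Iritani:shift}
H.~Iritani.
Shift operators and toric mirror theorem.
\emph{Geom. Topol.} 21 (2017), 315--343. arXiv:1411.6840.

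\bibitem{Iritani:big}
H.~Iritani.
A mirror construction for the big equivariant quantum cohomology of toric manifolds.
\emph{Math. Ann.} 368 (2017), 279--316. arXiv:1503.02919.

\bibitem{Jiang}
Y.~Jiang.
The orbifold cohomology ring of simplicial toric stack bundles.
\emph{Illinois J. Math.} 52 (2008), 493--514.

\bibitem{kkp}
B.~Kim, A.~Kresch, and T.~Pantev.
Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee.
\emph{J. Pure Appl. Algebra} 179 (2003), 127--136.

\bibitem{Liu}
C.-C.~M.~Liu.
Localization in Gromov--Witten theory and orbifold Gromov--Witten theory.
In \emph{Handbook of Moduli, Vol.~II}, Adv. Lect. Math. 25, Int. Press, 2013, 353--425.

\bibitem{MO}
D.~Maulik and A.~Okounkov.
Quantum groups and quantum cohomology.
\emph{Ast\'erisque} 408 (2019).

\bibitem{OP}
A.~Okounkov and R.~Pandharipande.
The quantum differential equation of the Hilbert scheme of points in the plane.
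\emph{Transform. Groups} 15 (2010), 965--982.

\bibitem{Pandharipande}
R.~Pandharipande.
Rational curves on hypersurfaces (after A.~Givental).
\emph{Ast\'erisque} 252 (1998), 307--340.

\bibitem{Seidel}
P.~Seidel.
$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings.
\emph{Geom. Funct. Anal.} 7 (1997), 1046--1095.

\bibitem{ts}
H.-H.~Tseng.
Orbifold quantum Riemann--Roch, Lefschetz and Serre.
\emph{Geom. Topol.} 14 (2010), 1--81.

\bibitem{TW}
H.-H.~Tseng and D.~Wang.
Seidel representations and quantum cohomology of toric orbifolds.
arXiv:1211.3204.

\bibitem{Wang}
J.~Wang.
A mirror theorem for Gromov--Witten theory without convexity.
arXiv:1910.14440.

\bibitem{You}
F.~You.
Seidel elements and mirror transformations for toric stacks.
arXiv:1411.7732.

\bibitem{Zhou}
Y.~Zhou.
Quasimap wall-crossing for GIT quotients.
\emph{Invent. Math.} 227 (2022), 581--660.

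\end{thebibliography}

\end{document}
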